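\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{range}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\title{Posterior Concentration Rates for Stationary Gaussian Process Priors with Arbitrary Hyperpriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gaussian process priors are usually combined with a hyperprior on the covariance function, which in modern kernel learning ranges over entire spectral measures. Which regression functions can be learned at which rate in this way has remained open, as the available lower bounds concern a fixed covariance or a few specific hyperparameters. We answer this question for stationary covariances in Gaussian regression on a lattice. We first prove, for every design, that no hyperprior concentrates faster than the best of its Gaussian components. We then truncate a Demmler-Reinsch basis to show that a stationary prior can only learn a function whose translates lie close to a space of small dimension. Our results show that, for every bounded function vanishing near the boundary, the best possible squared rate equals the ideal risk of Fourier thresholding up to logarithmic factors. One explicit hyperprior attains this rate for all such functions at once. For other functions the lower bound holds after a cut-off at the boundary. In particular, a single jump limits every stationary prior to the rate $n^{-1/4}$, however its kernel is learned.
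\end{abstract}

\section{Introduction}\label{sec:intro}

Stationary Gaussian processes are the default priors for an unknown function in spatial statistics, computer experiments and machine learning. Their covariance function is rarely fixed in advance. The classical choice is a hyperprior on a variance and a length scale \citep[e.g.][]{VZ09}. More recent approaches learn the whole spectral measure, either as a finite mixture \citep{LG10,WA13} or under a nonparametric hyperprior \citep{TBT15,Jang17,Benton19}.

It is widely believed that stationary priors cope badly with jumps and edges, and this belief motivates treed and deep Gaussian processes \citep{GL08,DL13}. For a fixed covariance it has a firm basis, since the posterior mean is then a linear estimator. This argument is lost once the covariance is learned, and learning can indeed turn an inconsistent procedure into one with a dimension-free rate (Proposition~\ref{prop:algebra}). \citet{GRS22} call for an understanding of which structures Gaussian processes can and cannot adapt to. In this paper, we settle this question for stationary priors with an arbitrary hyperprior, in regression on a lattice and up to logarithmic factors.

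The difficulty is the size of the hyperparameter. The marginal posterior has no closed form, the data can choose among exponentially many essentially different kernels, and nothing is known about the prior mass near the truth. Hence neither a union bound nor the usual Kullback-Leibler (KL) and testing strategy \citep{GV07} is available.

We start from an idea of \citet{BK21}. To handle a hyperprior on the smoothing variance of a penalized spline, they diagonalize the conditional prior and the empirical inner product in a \emph{Demmler-Reinsch (DR) basis} \citep{DR75} and cut this basis into a low-frequency and a high-frequency part. This yields upper bounds on the rate. We use the same device for lower bounds, which requires two new tools. First, we run the KL and testing strategy with the prior conditioned on a ball around the truth. The KL condition then holds automatically, and the type II error can be computed in the DR basis of each component. Second, we truncate the DR basis on several shifted copies of the design. For a stationary kernel, this places all translates of the truth close to one space of small dimension.

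\subsection{Related literature}

Lower bounds for a single Gaussian prior go back to \citet{Cas08}. \citet{AW24} show that no Gaussian prior beats the linear minimax rate of \citet{DJ98} over inhomogeneous Besov balls, and \citet{GRS22} prove polynomial suboptimality over generalized additive functions. Both are worst-case statements for priors without a hyperprior.

For hierarchical priors, the closest work is that of \citet{RS17}. They bound the rate at a given truth from above and below by an oracle rate, under testing and regularity conditions on the family of priors and conditions on the hyperprior, and they verify these for scale, regularity and truncation parameters. \citet{RR24} show that certain hierarchical Gaussian priors are not locally adaptive. \citet{AD23} give a lower bound for Mat\'ern priors in an inverse problem that allows a random smoothness. None of these results covers an unrestricted spectral measure. Oracle \emph{upper} bounds for hierarchical priors are better understood \citep{SV15,Han21,NS25}, and our Theorem~\ref{thm:upper} is of this known type.

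Our benchmark is the ideal risk of \citet{DJ94}. The passage from translates to Fourier coefficients is a quantitative relative of Kronecker's theorem on Hankel matrices of finite rank. A related link between shift-invariant subspaces and Fourier sparsity is used for denoising by \citet{HJNO15}. Truncated DR bases have recently also been used for low rank smoothing \citep{Bach26}.

\subsection{Main contributions of this paper}

\begin{itemize}\setlength\itemsep{0em}
\item Theorem~\ref{thm:oracle} shows that a hierarchical Gaussian prior never concentrates faster than its best component, up to a numerical constant. It holds for every truth, design, family of kernels and hyperprior, and it is nonasymptotic.
\item Our main theorem, Theorem~\ref{thm:main}, bounds the rate of every hierarchical stationary prior from below by the ideal Fourier risk of the truth.
\item One explicit hyperprior attains this bound up to logarithmic factors. Corollary~\ref{cor:iff} thus gives a necessary and sufficient condition for a function to be learnable at a given polynomial rate.
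\item We obtain the exact exponents for a jump and for a spherical edge. These hold at one fixed function, even if the hyperprior is tailored to that function.
\end{itemize}

\subsection{Outline}
Section~\ref{sec:priors} introduces hierarchical Gaussian priors. Section~\ref{sec:tools} presents the two tools, and Section~\ref{sec:rates} contains the main theorem. Section~\ref{sec:examples} works out three examples and Section~\ref{sec:discussion} closes with a discussion. Complete proofs are given in the Supplement at the end of the paper.

\section{Hierarchical Gaussian priors}\label{sec:priors}

We work in the regression model
\begin{align}\label{model}
Y_i=f_0(x_i)+\xi_i,\qquad \xi_i\overset{iid}{\sim}N(0,1),
\end{align}
with $n\ge3$ fixed design points $x_i\in[0,1]^d$. The residual variance is known and scaled to one. Section~\ref{sec:variance} removes this restriction for the lower bounds.

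\subsection{Preliminaries}
We identify a function with the vector of its values at the design points. We write $|f|$ for the Euclidean norm of this vector and $\|f\|_n=|f|/\sqrt n$ for the \emph{empirical norm}, with inner product $\langle\cdot,\cdot\rangle_n$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The density of $N_n(f,I)$ is $p_f$, and $\E_0$ is the expectation under \eqref{model}. A sequence of posteriors \emph{concentrates at rate} $\epsilon_n$ if $\E_0\Pi(\|f-f_0\|_n>M\epsilon_n\mid Y)\to0$ for some constant $M$.

\subsection{The hyperprior}

\begin{definition}[Hierarchical Gaussian prior]\label{def:prior}
Let $\pi$ be a $\sigma$-finite measure on a measurable space $\Theta$. Let $\Pi_\theta=N_n(\mu_\theta,K_\theta)$, where $\mu_\theta$ and the positive semidefinite matrix $K_\theta$ are measurable in $\theta$. We call $\Pi=\int\Pi_\theta\,\pi(d\theta)$ a \emph{hierarchical Gaussian prior} if $0<\int p_f(y)\Pi(df)<\infty$ for almost all $y$.

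We call $\Pi$ \emph{stationary with trend of degree $q$} if every $\mu_\theta$ is a polynomial of degree at most $q$ and every $K_\theta$ equals $(k_\theta(x_i-x_j))_{i,j}$ for a real positive semidefinite function $k_\theta$ on $\R^d$.
\end{definition}

The integrability condition always holds if $\pi$ is a probability measure. It also admits improper hyperpriors with a proper posterior, such as a flat prior on the trend. Stationary priors include the Mat\'ern, squared exponential and periodic kernels, their sums and products, their compositions with a learned linear map, and all priors on spectral measures.

\subsection{Conditional and marginal posteriors}
Given $\theta$, the posterior is Gaussian,
\begin{align}\label{condpost}
\Pi_\theta(\cdot\mid Y)=N_n\big(\mu_\theta+A_\theta(Y-\mu_\theta),\,A_\theta\big),\qquad A_\theta=K_\theta(I+K_\theta)^{-1}.
\end{align}
Inference rests on the marginal posterior $\Pi(\cdot\mid Y)$, which mixes \eqref{condpost} with weights that depend on the data. These weights can favor kernels that happen to fit the noise. It is therefore not obvious that a lower bound for each fixed $\theta$ says anything about the mixture.

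\section{The oracle rate and the truncated DR basis}\label{sec:tools}

\subsection{The DR basis of a component}

\begin{definition}[DR basis and cut-off]
A \emph{DR basis} of $\Pi_\theta$ is a basis $Z_1,\dots,Z_n$ with $\langle Z_j,Z_k\rangle_n=\delta_{jk}$ and $K_\theta Z_j=\lambda_jZ_j$, where $\lambda_1\ge\dots\ge\lambda_n\ge0$. The \emph{shrinkage weights} are $w_j=\lambda_j/(1+\lambda_j)$ and the \emph{cut-off} is $t_\theta=\#\{j:\lambda_j>1\}$.
\end{definition}

If $K_\theta$ is invertible, this basis diagonalizes the penalty $f^\top K_\theta^{-1}f$ with eigenvalues $n/\lambda_j$, as in the spline case. The cut-off separates the coefficients whose prior variance exceeds the noise level $1/n$ from the rest. By \eqref{condpost}, the \emph{posterior risk} of the component $\theta$ is
\begin{align}\label{risk}
R_\theta=\E_0\int\|f-f_0\|_n^2\,\Pi_\theta(df\mid Y)=\|b_\theta\|_n^2+\frac1n\sum_{j=1}^n(w_j+w_j^2)\ \ge\ \|b_\theta\|_n^2+\frac{3t_\theta}{4n},
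\end{align}
where $b_\theta=(I+K_\theta)^{-1}(f_0-\mu_\theta)$ is the shrinkage bias. The \emph{oracle rate} $\rho_n$ is defined by $\rho_n^2=\inf_{\theta\in\Theta}R_\theta$.

\subsection{No hyperprior beats the oracle}

\begin{theorem}[Oracle bound]\label{thm:oracle}
For every design, every hierarchical Gaussian prior, every $f_0$ and every $\epsilon\ge0$,
\begin{align*}
\E_0\Pi\big(\|f-f_0\|_n\le\epsilon\mid Y\big)\le\exp\big(n\epsilon^2-n\rho_n^2/24\big).
\end{align*}
In particular, the ball of radius $\rho_n/7$ has expected posterior mass at most $\exp(-n\rho_n^2/48)$.
\end{theorem}

The theorem reduces a question about the marginal posterior to a deterministic one about the family of kernels. For stationary kernels we answer the latter with the following result.

\subsection{The translates of the truth}
Suppose that $n=N^d$ and that the design is the lattice $x_i=i/N$, $i\in\X=\{1,\dots,N\}^d$. We write $f[i]=f(i/N)$.

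\begin{proposition}[Translates]\label{prop:translates}
Let $\Pi_\theta$ be stationary with trend of degree $q$. Let $E\subset\X$ and $S\subset\Z^d$ be nonempty with $E+S\subset\X$. Then there is a subspace $V\subset\R^E$ such that
\begin{align*}
\dim V\le(3^d+1)\,t_\theta+\binom{q+d}{d}\quad\text{and}\quad
\max_{s\in S}\ \dist\big((f_0[x+s])_{x\in E},V\big)\le(1+3^{d/2})\,|b_\theta|,
\end{align*}
where $\dist$ is the Euclidean distance.
\end{proposition}

By \eqref{risk}, a small posterior risk makes both the dimension and the distance small. A stationary prior therefore pays for all translates of $f_0$, although only $f_0$ itself generates the data.

\subsection{Remarks}
\begin{itemize}\setlength\itemsep{0em}
\item Theorem~\ref{thm:oracle} is sharp up to the constant. If $\rho_n>0$, a point mass at a component with $R_\theta\le2\rho_n^2$ leaves expected mass at most $2/M^2$ outside the radius $M\rho_n$, by Markov's inequality.
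\item Suppose that all components are centered and share one DR basis, up to its order, and let $u_j$ be the coefficients of $f_0$. Minimizing \eqref{risk} over the weights gives $\rho_n^2\ge\frac12\sum_j\min(u_j^2,1/n)$. This covers all Gaussian scale mixtures in a fixed orthonormal basis, with any dependence between the variances. Stationary kernels on a bounded domain have no common DR basis, which is why Proposition~\ref{prop:translates} is needed.
\end{itemize}

\section{Posterior concentration rates for stationary priors}\label{sec:rates}

For $k\in\Z_N^d=(\Z/N\Z)^d$ let $e_k[x]=\exp(2\pi\mathrm{i}\,k\cdot x/N)$, and let $c_k(f)=n^{-1}\sum_{x\in\X}f[x]\overline{e_k[x]}$ be the discrete Fourier coefficients of $f$. The \emph{ideal Fourier risk} at noise level $\delta>0$ is
\begin{align*}
\I(f,\delta)=\sum_{k\in\Z_N^d}\min\big(|c_k(f)|^2,\delta\big).
\end{align*}
It is the risk of an oracle that estimates the coefficients above the noise level and discards the others. Note that $\I(f,\delta)\le\I(f,a\delta)\le a\,\I(f,\delta)$ for $a\ge1$.

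\subsection{Assumptions}
\begin{itemize}\setlength\itemsep{0em}
\item[A1)] The design is the lattice $\{i/N:i\in\X\}$ with $n=N^d$, and the dimension $d$ is fixed.
\item[A2)] The prior is a hierarchical Gaussian prior that is stationary with trend of fixed degree $q$.
\end{itemize}
There is no assumption on $f_0$, on the spectral measures or on the hyperprior. The prior may depend on $n$ and even on $f_0$.

\subsection{Main theorem and outline of the proof}

\begin{theorem}\label{thm:main}
Let $\eta\in(0,1/2)$. There are a constant $c=c(d,q,\eta)>0$ and cut-off functions $\chi_n$ with the following property. The function $\chi_n$ depends only on $(n,d,\eta)$, takes values in $[0,1]$ and equals one at all design points in $[\eta,1-\eta]^d$. Under A1) and A2), every $f_0$ satisfies
\begin{align}\label{mainbound}
\E_0\Pi\big(\|f-f_0\|_n^2\le c\,I_n\mid Y\big)\le\exp\big(1+\|f_0\|_n^2-c\,nI_n\big),\quad\text{where }
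I_n=\I\Big(\chi_nf_0,\frac1{n(\log n)^d}\Big).
\end{align}
\end{theorem}

The full proof is in Section~\ref{sup:main} of the Supplement. It has three steps.

\paragraph{Removing the hyperprior:} By Theorem~\ref{thm:oracle} and \eqref{risk}, it suffices to bound $I_n$ by a multiple of $\|b_\theta\|_n^2+t_\theta/n$, up to a remainder of order $1/n$, for every stationary component.

\paragraph{Low rank:} By Proposition~\ref{prop:translates}, the Hankel matrix $(f_0[x+s])_{x,s}$ is close to a matrix whose rank is of order $t_\theta+1$.

\paragraph{Diagonalization:} A windowed Fourier transform on both sides turns the Hankel matrix into one with diagonal $c_k(\chi_nf_0)$. Its entries are negligible beyond a distance of order $\log n$ from the diagonal. We split the frequencies into $O((\log n)^d)$ well separated classes. On each class the matrix is nearly diagonal and nearly of low rank, so only $O(t_\theta+1)$ of its diagonal entries can be large.

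\subsection{A hyperprior that attains the bound}
Let $\Lambda=(2\pi/n)\{0,\dots,nN-1\}^d$, a set of $n^{d+1}$ frequencies. For $m\ge1$ and $\theta=(\omega_1,\dots,\omega_m)\in\Lambda^m$ set
\begin{align*}
\mu_\theta=0,\qquad k_\theta(x)=\sum_{j=1}^m\cos(\omega_j\cdot x),\qquad \pi(\{\theta\})\propto n^{-(4d+14)m}.
\end{align*}
This defines a proper stationary prior $\Pi^*$, a fully Bayesian version of the sparse spectrum process of \citet{LG10}.

\begin{theorem}\label{thm:upper}
Assume A1). There is a constant $C=C(d)$ such that $\E_0\Pi^*(\|f-f_0\|_n^2>Cr^2\mid Y)\le4/n$ for every $f_0$ and for each of the following choices of $r$.
\begin{enumerate}[a)]
\item $r^2=\|f_0-g\|_n^2+(m\log n+|a|^2)/n$, where $g(x)=\sum_{j=1}^m\{a_{2j-1}\cos(\omega_j\cdot x)+a_{2j}\sin(\omega_j\cdot x)\}$ with arbitrary $1\le m\le n$, $\omega_j\in\R^d$ and $a\in\R^{2m}$.
\item $r^2=\I(f_0,n^{-1}\log n)+(\log n+\|f_0\|_n^2)/n$.
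\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:iff}
Assume A1), and let $f_0$ be bounded and vanish near the boundary of $[0,1]^d$. Set $\bar\epsilon_n^{\,2}=\I(f_0,1/n)+1/n$.
\begin{enumerate}[a)]
\item If a sequence of priors satisfying A2) concentrates at a rate $\epsilon_n\ge n^{-1/2}$, then $\epsilon_n\ge c\,\bar\epsilon_n(\log n)^{-d/2}$ for some $c>0$ and all large $n$.
\item The prior $\Pi^*$ concentrates at rate $\bar\epsilon_n(\log n)^{1/2}$.
\end{enumerate}
Consequently, for $0<\alpha<1/2$, some sequence of priors satisfying A2) concentrates at a rate $n^{-\alpha+o(1)}$ if and only if $\I(f_0,1/n)\le n^{-2\alpha+o(1)}$.
\end{corollary}

\subsection{General remarks}\label{sec:remarks}
\begin{itemize}\setlength\itemsep{0em}
\item Since $\I(f,\delta)=\int_0^\delta\#\{k:|c_k(f)|^2>u\}\,du$, the best rate depends only on how many Fourier coefficients exceed each level. Their positions and phases are irrelevant. Learning a stationary kernel exploits sparsity in frequency, but it cannot exploit localization in space.
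\item Up to logarithmic factors, a hyperprior tailored to $f_0$ gains nothing over the single prior $\Pi^*$ in the setting of Corollary~\ref{cor:iff}.
\item The cut-off cannot be dropped from Theorem~\ref{thm:main}. Stationary priors can resolve a spike at the boundary much faster than its Fourier coefficients suggest (Section~\ref{sup:sharp}).
\item Some condition on the design is also needed. At rationally independent design points, a single very high frequency can mimic any bounded function (Section~\ref{sup:sharp}).
\end{itemize}

\subsection{Unknown residual variance}\label{sec:variance}
Now let each $\theta$ also specify a residual variance $\sigma_\theta^2$, with true value one. This allows any joint prior on the kernel and the variance. As in \citet{BK21}, we consider joint neighborhoods of the truth.

\begin{proposition}\label{prop:variance}
Let $\tilde\rho_n$ be the oracle rate of the family $N_n(\mu_\theta,K_\theta/\sigma_\theta^2)$. If the posterior is proper, then for $\epsilon\le1/4$,
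\begin{align*}
\E_0\Pi\big(\|f-f_0\|_n\le\epsilon,\ |\sigma^2-1|\le\epsilon\mid Y\big)\le\exp\big(2n\epsilon^2-n\tilde\rho_n^{\,2}/30\big).
\end{align*}
\end{proposition}

Rescaling preserves stationarity, and all our lower bounds are proved by bounding the oracle rate. They therefore carry over to joint concentration, with other constants.

\section{Examples}\label{sec:examples}

We assume A1) and address two questions. How much does stationarity cost at a discontinuity? And can learning the spectral measure help at all?

\subsection{Jumps and edges}

\begin{proposition}[Jump]\label{prop:jump}
Let $d=1$ and $f_0=g+h\one_{(a,1]}$, where $g$ is Lipschitz, $h\ne0$ and $a\in(0,1)$. There is $c=c(f_0,q)>0$ such that, for all large $n$ and every prior satisfying A2),
\begin{align*}
\E_0\Pi\big(\|f-f_0\|_n\le c\,n^{-1/4}\mid Y\big)\le e^{-c\sqrt n}.
\end{align*}
The prior $\Pi^*$ concentrates at rate $(\log n/n)^{1/4}$.
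\end{proposition}

The lower bound has no logarithmic loss and applies even to a pure step function. In contrast, locally adaptive estimators attain $n^{-1/3}$ at all functions of bounded variation \citep{MG97}.

\begin{proposition}[Spherical edge]\label{prop:ball}
Let $f_0$ be the indicator of a closed ball of positive radius in $(0,1)^d$. There is $c>0$ such that, for every sequence of priors satisfying A2),
\begin{align*}
\E_0\Pi\big(\|f-f_0\|_n\le c\,(n(\log n)^d)^{-1/(2d+2)}\mid Y\big)\to0 .
\end{align*}
The prior $\Pi^*$ concentrates at rate $(\log n/n)^{1/(2d+2)}$.
\end{proposition}

A disc in the plane is described by three parameters, yet no stationary prior recovers it faster than $n^{-1/6}$, up to logarithms.

\subsection{Absolutely integrable spectra}
Let $\mathcal A$ be the class of functions $f(x)=\operatorname{Re}\int e^{\mathrm{i}\omega\cdot x}\nu(d\omega)$, where $\nu$ is a complex measure on $\R^d$ of total variation at most one.

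\begin{proposition}\label{prop:algebra}
The prior $\Pi^*$ concentrates at rate $(\log n/n)^{1/4}$ uniformly over $\mathcal A$. For every single centered Gaussian prior, stationary or not, some $f_0\in\mathcal A$ satisfies $\E_0\Pi(\|f-f_0\|_n\le1/20\mid Y)\le e^{-n/384}$.
\end{proposition}

Hierarchical stationary priors are thus not bound by linear minimax rates, and Theorem~\ref{thm:main} cannot be deduced from the theory of linear estimators.

\section{Discussion}\label{sec:discussion}

We have determined what a hyperprior on a stationary kernel can achieve. Away from the boundary and up to logarithmic factors, it can match Fourier thresholding and it can do no better. Faster rates at jumps and edges require components that are themselves nonstationary. Enlarging the class of spectral measures does not help.

Several questions remain. First, we have not determined the exact power of the logarithm, nor the best rate for functions whose difficulty lies at the boundary. Second, Theorem~\ref{thm:oracle} holds for every design but Theorem~\ref{thm:main} needs a lattice. A version for random designs has to exclude the aliasing described in Section~\ref{sup:sharp}. Third, our bounds concern the posterior distribution, and hence the size of credible balls. They make no claim about the posterior mean alone or about empirical Bayes procedures.

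\appendix
\section*{Supplement}

\section{Proofs of Theorem~\ref{thm:oracle} and Proposition~\ref{prop:variance}}

We treat known and unknown variance together. Let $\psi=(f,\sigma^2)$, let $p_\psi$ be the density of $N_n(f,\sigma^2I)$, and let $p_0$ be the true density. We regard $\Pi_\theta$ as a law for $\psi$ under which $\sigma^2=\sigma_\theta^2$.

\begin{lemma}[Removing the hyperprior]\label{lem:transfer}
Let $B$ be measurable with $\Pi(B)<\infty$. Suppose that
\begin{enumerate}[i)]\setlength\itemsep{0em}
\item $\int p_0^2/p_\psi\le D$ for all $\psi\in B$, and
\item $\E_\psi\Pi_\theta(B\mid Y)\le\delta$ for every $\theta$ and $\Pi_\theta$-almost all $\psi\in B$.
\end{enumerate}
Then $\E_0\Pi(B\mid Y)\le\sqrt{D\delta}$.
\end{lemma}

\begin{proof}
We may assume $\Pi(B)>0$. Put $\bar p_\theta=\int p_\psi\Pi_\theta(d\psi)$ and $\bar p^B_\theta=\int_Bp_\psi\Pi_\theta(d\psi)$, and let $\bar p$ and $\bar p^B$ be their integrals with respect to $\pi$. Then $\Pi(B\mid y)=\bar p^B(y)/\bar p(y)$ and $\Pi_\theta(B\mid y)=\bar p_\theta^B(y)/\bar p_\theta(y)$. The Cauchy-Schwarz inequality gives $(\bar p^B)^2\le\bar p\int(\bar p_\theta^B)^2/\bar p_\theta\,\pi(d\theta)$, that is,
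\begin{align*}
\Pi(B\mid y)\,\bar p^B(y)\le\int\Pi_\theta(B\mid y)\,\bar p_\theta^B(y)\,\pi(d\theta).
\end{align*}
Integrate over $y$ and divide by $\Pi(B)$. For the probability density $\tilde p=\bar p^B/\Pi(B)$, Tonelli's theorem and ii) give
\begin{align*}
\int\Pi(B\mid y)\,\tilde p(y)\,dy\le\frac1{\Pi(B)}\int\!\!\int_B\E_\psi\Pi_\theta(B\mid Y)\,\Pi_\theta(d\psi)\,\pi(d\theta)\le\delta .
\end{align*}
Since $\tilde p$ is a mixture of densities $p_\psi$ with $\psi\in B$, Jensen's inequality and i) give $\int p_0^2/\tilde p\le D$. Using Cauchy-Schwarz again and $\Pi(B\mid y)\le1$, we obtain
\[
\E_0\Pi(B\mid Y)\le\Big(\int\Pi(B\mid y)^2\,\tilde p(y)\,dy\Big)^{1/2}\Big(\int p_0^2/\tilde p\Big)^{1/2}\le\sqrt{D\delta}.\qedhere
\]
\end{proof}

\begin{lemma}[Type II error]\label{lem:typeII}
Fix $\theta$, and write $\sigma^2=\sigma^2_\theta$, $A=K_\theta(K_\theta+\sigma^2I)^{-1}$ and $b=(I-A)(f_0-\mu_\theta)$. If $\psi=(f_1,\sigma^2)$ with $\|f_1-f_0\|_n\le\epsilon$, then
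\begin{align*}
\E_\psi\Pi_\theta\big(\|f-f_0\|_n\le\epsilon\mid Y\big)\le\exp\Big(\frac{2n\epsilon^2}{3\sigma^2}-\frac{\tr(A+A^2)}4-\frac{|b|^2}{12\sigma^2}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Draw $Y$ from $p_\psi$ and then $F$ from the conditional posterior $N_n(\mu_\theta+A(Y-\mu_\theta),\sigma^2A)$. The left side equals $P(|F-f_0|^2\le n\epsilon^2)$. The vector $X=(F-f_0)/\sigma$ is Gaussian with mean $v=\{A(f_1-f_0)-b\}/\sigma$ and covariance $A+A^2$. In the DR basis, scaled to Euclidean length one, its coordinates are independent with means $v_j$ and variances $s_j\in[0,2]$. Since $\log(1+s)\ge s/2$ on $[0,2]$,
\begin{align*}
\E e^{-|X|^2/2}=\prod_j(1+s_j)^{-1/2}\exp\Big(-\frac{v_j^2}{2(1+s_j)}\Big)\le\exp\Big(-\frac{\tr(A+A^2)}4-\frac{|v|^2}6\Big).
\end{align*}
As $\|A\|\le1$, we have $\sigma^2|v|^2\ge|b|^2/2-n\epsilon^2$. The claim now follows from Markov's inequality, $P(|X|^2\le n\epsilon^2/\sigma^2)\le e^{n\epsilon^2/(2\sigma^2)}\E e^{-|X|^2/2}$.
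\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Take $B=\{\|f-f_0\|_n\le\epsilon,\ \sigma^2=1\}$. For each $y$, $p_\psi(y)$ is bounded away from zero on $B$. Hence $\bar p(y)<\infty$ implies $\Pi(B)<\infty$. On $B$ we have $\int p_0^2/p_\psi=e^{|f-f_0|^2}\le e^{n\epsilon^2}=D$. By Lemma~\ref{lem:typeII} and \eqref{risk}, we may take $\delta=\exp(2n\epsilon^2/3-n\rho_n^2/12)$. Lemma~\ref{lem:transfer} gives the bound $\exp(5n\epsilon^2/6-n\rho_n^2/24)$. The last claim holds because $1/24-1/49\ge1/48$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Let $B$ be the joint neighborhood. As before, $\Pi(B)<\infty$. On $B$ we have $\sigma^2=1+u$ with $|u|\le\epsilon\le1/4$, so that
\begin{align*}
\int\frac{p_0^2}{p_\psi}=\Big(1+\frac{u^2}{1+2u}\Big)^{n/2}\exp\Big(\frac{|f-f_0|^2}{1+2u}\Big)\le e^{3n\epsilon^2}=D.
\end{align*}
The matrix $A$ in Lemma~\ref{lem:typeII} is the matrix \eqref{condpost} for the covariance $K_\theta/\sigma_\theta^2$. Since $3/4\le\sigma^2\le5/4$, we may take $\delta=\exp(n\epsilon^2-n\tilde\rho_n^{\,2}/15)$. Now apply Lemma~\ref{lem:transfer}.
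\end{proof}

\section{Proof of Proposition~\ref{prop:translates}}

We drop the index $\theta$. Consider the $3^d$ disjoint blocks $\X_l=\X+Nl$, $l\in\{-1,0,1\}^d$. Since $k$ is positive semidefinite, there are vectors $\varphi_x$ in a Euclidean space with $k[x-y]=\varphi_x^\top\varphi_y$ for all $x,y$ in the union of the blocks. Let $T_l$ be the matrix with rows $\varphi_x^\top$, $x\in\X_l$.

By stationarity, $T_lT_l^\top=K$ for every $l$. Truncating the DR basis of each block at $t$ thus gives
\begin{align*}
T_l=L_l+U_l,\qquad\operatorname{rank}L_l\le t,\qquad\|U_l\|\le1 .
\end{align*}
Here $L_l$ is the projection of $T_l$ onto the first $t$ eigenvectors of $K$. Keeping only the rows $x\in E$ of the central block gives $T_E=L+U$ with $\operatorname{rank}L\le t$ and $\|U\|\le1$. Let $V$ be the sum of $\range(L)$, the $3^d$ spaces $\range(UL_l^\top)$, and the polynomials of degree at most $q$ restricted to $E$. Then $V$ satisfies the dimension bound and does not depend on $s$.

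Fix $s\in S$. Since $E\subset\X$ and $E+s\subset\X$, all coordinates of $s$ are less than $N$ in absolute value. Hence $\X-s$ lies in the union of the blocks. Define $b_l\in\R^{\X_l}$ by $b_l[z]=b[z+s]$ if $z+s\in\X$, and $b_l[z]=0$ otherwise. Then $\sum_l|b_l|^2=|b|^2$. The definition of the bias gives $f_0=\mu+b+Kb$ on $\X$. For $x\in E$ we therefore have
\begin{align*}
f_0[x+s]&=\mu[x+s]+b[x+s]+\sum_{z\in\X-s}k[x-z]\,b[z+s]\\
&=\mu[x+s]+b[x+s]+\sum_l(T_ET_l^\top b_l)[x].
\end{align*}
The first term is a polynomial of degree at most $q$ in $x$. In the decomposition
\begin{align*}
T_ET_l^\top b_l=LT_l^\top b_l+UL_l^\top b_l+UU_l^\top b_l,
\end{align*}
the first two terms lie in $V$ and the third has norm at most $|b_l|$. The distance to $V$ is thus at most $|b|+\sum_l|b_l|\le(1+3^{d/2})|b|$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sup:main}

In this section $C$ denotes constants that depend only on $(d,q,\eta)$. For $k\in\Z_N^d$ let $|k|_N$ be the sup-norm distance from $k$ to $N\Z^d$. For a finitely supported function $v$ on $\Z^d$ put $\hat v(k)=\sum_xv[x]\overline{e_k[x]}$.

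\paragraph{Step 1: Windows.} We use the classical construction by repeated convolution \citep[Section~1.3]{Hor90}. Set
\begin{align*}
J=\lceil3\log n\rceil,\qquad \ell=\lceil24J/\eta\rceil,\qquad r_0=\lfloor\eta N/16\rfloor,\qquad r_1=\lfloor\eta N/(16J)\rfloor .
\end{align*}
Let $u_r$ be the uniform probability vector on $\{-r,\dots,r\}^d$, and let $\beta=u_{r_0}*u_{r_1}^{*J}$. This is a probability vector supported on $S=\{-r,\dots,r\}^d$, where $r=r_0+Jr_1\le\eta N/8$. Since $2\lfloor y\rfloor+1\ge y$ for $y\ge0$,
\begin{align}\label{betamax}
\max\beta\le(2r_0+1)^{-d}\le(16/\eta)^d/n .
\end{align}
The transform $\hat u_{r_1}$ is a product of normalized Dirichlet kernels. For $k\neq0$ this gives
\begin{align*}
|\hat u_{r_1}(k)|\le\frac{N}{2(2r_1+1)|k|_N}\le\frac{8J}{\eta|k|_N}.
\end{align*}
The right side is at most $1/3$ if $|k|_N\ge\ell$. Therefore
\begin{align}\label{betadecay}
|\hat\beta(k)|\le1\ \text{ for all }k,\qquad|\hat\beta(k)|\le n^{-3}\ \text{ if }|k|_N\ge\ell .
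\end{align}

Let $Q=\{x\in\Z^d:x/N\in[\eta/2,1-\eta/2]^d\}$ and $E=Q+S$. Define $\alpha=\one_Q*\beta$ and $\chi_n=\alpha*\beta$. Both functions take values in $[0,1]$, $\alpha$ is supported on $E$, and $|\hat\alpha|\le n|\hat\beta|$. Because $2r\le\eta N/4$, we have $E\subset E+S\subset\X$, and $\chi_n[x]=1$ whenever $x/N\in[\eta,1-\eta]^d$.

\paragraph{Step 2: Low rank.} Fix $\theta$ and put $m=(3^d+1)t_\theta+\binom{q+d}d$. Let $H=(f_0[x+s])_{x\in E,s\in S}$. Projecting each column onto the space $V$ of Proposition~\ref{prop:translates} gives $H=H_0+H_1$ with
\begin{align*}
\operatorname{rank}H_0\le m,\qquad\|H_1\|_F^2\le C\,|S|\,|b_\theta|^2\le Cn^2\|b_\theta\|_n^2 .
\end{align*}
Define the matrices $F_\alpha=(\alpha[x]\overline{e_k[x]})_{k,x}$ and $F_\beta=(\beta[s]\overline{e_k[s]})_{k,s}$, with rows indexed by $k\in\Z_N^d$. The points of $E$ are distinct modulo $N$, and so are those of $S$. Orthogonality of the characters and \eqref{betamax} give $\|F_\alpha\|^2\le n$ and $\|F_\beta\|^2\le n(\max\beta)^2\le C/n$. Hence $M=n^{-1}F_\alpha HF_\beta^\top$ satisfies
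\begin{align}\label{lowrank}
M=M_0+M_1,\qquad\operatorname{rank}M_0\le m,\qquad\|M_1\|_F^2\le C\|b_\theta\|_n^2 .
\end{align}

\paragraph{Step 3: Near diagonality.} Substituting $z=x+s$ shows that the diagonal of $M$ is
\begin{align*}
M_{kk}=\frac1n\sum_{z\in\X}(\alpha*\beta)[z]\,f_0[z]\,\overline{e_k[z]}=c_k(\chi_nf_0).
\end{align*}
Inserting the expansion $f_0=\sum_jc_j(f_0)e_j$, which is valid on $\X\supset E+S$, gives
\begin{align*}
M_{kk'}=\frac1n\sum_{j\in\Z_N^d}c_j(f_0)\,\hat\alpha(k-j)\,\hat\beta(k'-j).
\end{align*}
If $|k-k'|_N\ge2\ell$, then every $j$ is at distance at least $\ell$ from $k$ or from $k'$. By \eqref{betadecay} and Cauchy-Schwarz, $|M_{kk'}|\le n^{-3}\sum_j|c_j(f_0)|\le n^{-5/2}\|f_0\|_n$. Summing over at most $n^2$ pairs,
\begin{align}\label{offdiag}
\sum_{|k-k'|_N\ge2\ell}|M_{kk'}|^2\le n^{-3}\|f_0\|_n^2 .
\end{align}

\paragraph{Step 4: Counting large coefficients.} Each frequency has fewer than $(4\ell)^d$ others at distance less than $2\ell$. By greedy coloring, $\Z_N^d$ splits into at most $(4\ell)^d$ classes $G$ within which distinct frequencies are at distance at least $2\ell$.

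Let $M^G$, $M_0^G$ and $M_1^G$ be the principal submatrices on $G$, and let $O^G$ be the off-diagonal part of $M^G$. Then
\begin{align*}
\operatorname{diag}\big(c_k(\chi_nf_0)\big)_{k\in G}-M_0^G=M_1^G-O^G,\qquad\operatorname{rank}M_0^G\le m .
\end{align*}
By the Eckart-Young theorem, the sum of all but the $m$ largest values $|c_k(\chi_nf_0)|^2$, $k\in G$, is at most $2\|M_1^G\|_F^2+2\|O^G\|_F^2$. We sum over the classes and use \eqref{lowrank} and \eqref{offdiag}. For every $\delta>0$ this gives
\begin{align*}
\I(\chi_nf_0,\delta)\le(4\ell)^dm\,\delta+C\|b_\theta\|_n^2+2n^{-3}\|f_0\|_n^2 .
\end{align*}

Now take $\delta=1/(n(\log n)^d)$. Since $\ell\le C\log n$ and $m\le C(t_\theta+1)$, inequality \eqref{risk} yields $I_n\le C_1\{R_\theta+(1+\|f_0\|_n^2)/n\}$ with $C_1=C_1(d,q,\eta)$. This holds for all $\theta$, so
\begin{align*}
\rho_n^2\ge I_n/C_1-(1+\|f_0\|_n^2)/n .
\end{align*}
Theorem~\ref{thm:oracle} with $\epsilon^2=cI_n$ and $c=1/(48C_1)$ proves \eqref{mainbound}. \qed

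\section{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:iff}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The argument is a standard one for model averaging \citep[cf.][]{LB06,Han21}. For $\theta\in\Lambda^m$ we have $K_\theta=\Phi_\theta\Phi_\theta^\top$, where the $2m$ columns of $\Phi_\theta$ are $\cos(\omega_j\cdot x)$ and $\sin(\omega_j\cdot x)$. The normalizing constant of $\pi$ cancels in Bayes' rule, so we use the weights $n^{-(4d+14)m}$.

\emph{Numerator.} Let $P_\theta$ be the projection onto $\range(K_\theta)+\R f_0$, a space of dimension at most $2m+1$. By \citet[Lemma~1]{LM00}, $P(\chi^2_p\ge2p+3x)\le e^{-x}$ for $x>0$. Take $x=(d+2)m\log n$ and sum over all $\theta$. Outside an event of probability at most $\sum_{m\ge1}n^{-m}\le2/n$,
\begin{align*}
|P_\theta\xi|^2\le(3d+12)\,m\log n\qquad\text{for all }m\text{ and all }\theta\in\Lambda^m .
\end{align*}
For $f\in\range(K_\theta)$,
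\begin{align*}
\log\frac{p_f}{p_0}(Y)=\xi^\top(f-f_0)-\frac{|f-f_0|^2}2\le|P_\theta\xi|^2-\frac{|f-f_0|^2}4 .
\end{align*}
On the good event, the integral of $p_f/p_0$ over $\{\|f-f_0\|_n>\epsilon\}$ is therefore at most
\begin{align*}
e^{-n\epsilon^2/4}\sum_{m\ge1}n^{\{(d+1)+(3d+12)-(4d+14)\}m}\le e^{-n\epsilon^2/4}.
\end{align*}

\emph{Denominator.} First let the frequencies of $g$ lie in $\Lambda$, so that $g=\Phi_\theta a$, and put $\Delta=f_0-g$. Since $\tr K_\theta=nm$, the inequality of arithmetic and geometric means gives $\det(I+K_\theta)\le(1+n/2)^{2m}\le n^{2m}$. Moreover,
\begin{align*}
Y^\top(I+K_\theta)^{-1}Y=\min_{a'}\big(|Y-\Phi_\theta a'|^2+|a'|^2\big)\le|\xi+\Delta|^2+|a|^2 .
\end{align*}
With probability at least $1-1/n$ we have $\xi^\top\Delta\le|\Delta|\sqrt{2\log n}\le|\Delta|^2/2+\log n$. On this event the component $\theta$ alone contributes at least
\begin{align*}
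n^{-(4d+14)m}\,n^{-m}\exp\big(-\xi^\top\Delta-|\Delta|^2/2-|a|^2/2\big)\ge n^{-(4d+16)m}\exp\big(-|\Delta|^2-|a|^2/2\big).
\end{align*}
If $n\epsilon^2/4\ge(4d+17)m\log n+|\Delta|^2+|a|^2/2$, the posterior mass outside the radius $\epsilon$ is thus at most $1/n$, except on an event of probability $3/n$. This proves a) for frequencies in $\Lambda$.

For general frequencies, round each $\omega_j$ to $(2\pi/n)\Z^d$ and reduce it modulo $2\pi N$. The reduction does not change any value on the lattice. The rounding changes $g$ by at most $\pi d\sqrt m\,|a|/n$ at each design point, and hence by at most $\pi d|a|$ in Euclidean norm, as $m\le n$. This proves a).

For b), let $g$ be the sum of $\operatorname{Re}(c_k(f_0)e_k)$ over all $k$ with $|c_k(f_0)|^2>n^{-1}\log n$. This set of frequencies is symmetric, so $\|f_0-g\|_n^2$ is the sum of the remaining $|c_k(f_0)|^2$. Also $|a|^2\le\|f_0\|_n^2$. If the set is empty, take $m=1$ and $a=0$. Now apply a).
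\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Choose $\eta$ such that $f_0$ vanishes outside $[\eta,1-\eta]^d$. Then $\chi_nf_0=f_0$ and $I_n\ge\I(f_0,1/n)/(\log n)^d$. Suppose that $I_n/\epsilon_n^2\to\infty$ along a subsequence. Then $nI_n\to\infty$ along it, and by \eqref{mainbound} the expected posterior mass within any fixed multiple of $\epsilon_n$ tends to zero. This contradicts concentration, so $I_n=O(\epsilon_n^2)$ and a) follows. Part b) follows from Theorem~\ref{thm:upper}b) and $\I(f_0,n^{-1}\log n)\le\I(f_0,1/n)\log n$.
\end{proof}

\section{Proofs for Section~\ref{sec:examples}}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Here $n=N$. Put $i_0=\lfloor aN\rfloor$, $r=\lfloor\sqrt N\rfloor$ and $M=\lfloor\min(a,1-a)\sqrt N/2\rfloor$. For large $N$, the sets $E=\{i_0-Mr+1,\dots,i_0\}$ and $S=\{0,\dots,Mr\}$ satisfy the conditions of Proposition~\ref{prop:translates}. Fix $\theta$, and let $V$ be the resulting space, of dimension at most $4t_\theta+q+1$.

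For $j=1,\dots,M$ and $x\in E$,
\begin{align*}
f_0[x+jr]-f_0[x+(j-1)r]=h\one_{E_j}[x]+v_j[x],\qquad E_j=\{i_0-jr+1,\dots,i_0-(j-1)r\}.
\end{align*}
If $C_g$ is the Lipschitz constant of $g$, then $|v_j|\le C_g(r/N)\sqrt N\le C_g$. The vectors $\one_{E_j}/\sqrt r$ are orthonormal, so the squared norms of their projections onto $V$ sum to at most $\dim V$.

If $\dim V\le M/2$, some $j$ therefore has $\dist(\one_{E_j},V)^2\ge r/2$. It follows that
\begin{align*}
|h|\sqrt{r/2}\le2(1+\sqrt3)|b_\theta|+C_g .
\end{align*}
Otherwise $t_\theta\ge(M/2-q-1)/4$. In both cases \eqref{risk} gives $nR_\theta\ge c'\sqrt n$ for all large $n$, with $c'>0$ and the threshold on $n$ independent of $\theta$. Theorem~\ref{thm:oracle} proves the lower bound.

Since $f_0$ has bounded variation, summation by parts gives $|c_k(f_0)|\le C/(1+|k|_N)$. Hence $\I(f_0,\delta)\le C'\sqrt\delta$ for $\delta\le1$, and Theorem~\ref{thm:upper}b) gives the upper bound.
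\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
By Theorems~\ref{thm:main} and~\ref{thm:upper}b), it suffices to show that $\I(f_0,\delta)\asymp\delta^{1/(d+1)}$ for $1/(n(\log n)^d)\le\delta\le n^{-1}\log n$ and large $n$. Constants may depend on the ball.

Let $\gamma_k$, $k\in\Z^d$, be the Fourier coefficients of $f_0$ on the unit torus. The Fourier transform of a ball satisfies $|\gamma_k|\le C(1+|k|)^{-(d+1)/2}$ \citep[Chapter~VIII]{Ste93}. For $L\ge1$ this implies $\sum_{|k|>L}|\gamma_k|^2\le C/L$ and $\sum_{|k|\le L}|k|^2|\gamma_k|^2\le CL$.

A small shift $h>0$ in the first coordinate changes $f_0$ on a set of volume at least $ch$. By Parseval's identity,
\begin{align*}
ch\le4\sum_k\sin^2(\pi k_1h)|\gamma_k|^2\le Ch^2L+4\sum_{|k|>L}|\gamma_k|^2 .
\end{align*}
Taking for $h$ a small multiple of $1/L$ shows that $\sum_{|k|>L}|\gamma_k|^2\asymp1/L$. Now let $L$ be a large multiple of $\delta^{-1/(d+1)}$, so that $|\gamma_k|^2\le\delta$ for $|k|>L$. We obtain
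\begin{align}\label{contideal}
\sum_{k\in\Z^d}\min(|\gamma_k|^2,\delta)\asymp\delta^{1/(d+1)} .
\end{align}

To pass to the lattice, let $\tilde f$ be the function on the torus that equals $f_0[x]$ on the cube of side $1/N$ centered at $x/N$. Then $\|\tilde f-f_0\|_{L^2}^2\le C/N$. The Fourier coefficients of $\tilde f$ are
\begin{align*}
\tilde\gamma_k=c_k(f_0)\prod_{j=1}^d\frac{\sin(\pi k_j/N)}{\pi k_j/N},
\end{align*}
and the product lies in $[(2/\pi)^d,1]$ for $k\in\Gamma=\Z^d\cap(-N/2,N/2]^d$. Hence $\I(f_0,\delta)\asymp\sum_{k\in\Gamma}\min(|\tilde\gamma_k|^2,\delta)$. The map $v\mapsto(\sum_k\min(|v_k|^2,\delta))^{1/2}$ is $1$-Lipschitz on $\ell^2$, and the $\ell^2$ distance between $\tilde\gamma\one_\Gamma$ and $\gamma$ is $O(N^{-1/2})$. Since $1/N=n^{-1/d}=o(\delta^{1/(d+1)})$, the claim follows from \eqref{contideal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
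We use Maurey's sampling argument \citep[see][]{Bar93}. Any $f_0\in\mathcal A$ can be written as $f_0(x)=v\,\E\cos(\omega\cdot x+\phi)$ for a random pair $(\omega,\phi)$ and some $v\le1$. Averaging $m$ independent copies gives a random trigonometric sum $g$ with $|a|^2\le1/m$ and $\E\|f_0-g\|_n^2\le1/m$. Some realization attains this bound. Theorem~\ref{thm:upper}a) with $m=\lceil\sqrt{n/\log n}\rceil$ proves the first claim.

For the second claim, $\R^n$ has an orthogonal basis of functions $\cos(2\pi k\cdot x)$ and $\sin(2\pi k\cdot x)$. They belong to $\mathcal A$ and have squared empirical norm at least $1/2$. Let $A$ be the matrix \eqref{condpost} of the prior. If $\tr A\ge n/2$, the risk \eqref{risk} is at least $1/2$ for every $f_0$. Otherwise some basis function $f_0$ has $f_0^\top Af_0\le|f_0|^2/2$. Then $|b|\ge|f_0|/2$, and the risk is at least $1/8$. Theorem~\ref{thm:oracle} applies, because $1/20\le1/(7\sqrt8)$.
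\end{proof}

\section{The roles of the cut-off and the lattice}\label{sup:sharp}

\paragraph{The cut-off.} Let $d=1$ and $n\ge4$, and let $f_0$ equal $\sqrt n$ at $1/n$ and zero at the other design points. Then $\|f_0\|_n=1$ and $|c_k(f_0)|^2=1/n$ for all $k$. Without the cut-off we would have $I_n=1/\log n$.

Let $m=\lceil2\sqrt n\log n\rceil$. The Chebyshev polynomial of degree $m$ for the interval $[2/n,1]$ has absolute value at least $\frac12(1+2/\sqrt n)^m\ge n^2/2$ at $1/n$. A multiple $P$ of it therefore satisfies $|P-f_0|^2\le4/n^2$. As $u\to0$, the trigonometric polynomial $P(\sin(ux)/u)$ tends to $P$, and its frequencies are $0,u,\dots,mu$. Take $k(x)=v\sum_{j=0}^m\cos(jux)$ with $u$ small. As $v\to\infty$, the matrix \eqref{condpost} tends to the projection onto these trigonometric polynomials. Suitable $u$ and $v$ thus give $nR_\theta\le4m+3$. The posterior risk is of order $n^{-1/2}\log n$ at most, so \eqref{mainbound} fails without $\chi_n$.

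\paragraph{The lattice.} Let $d=1$, let $x_1,\dots,x_n$ be linearly independent over $\mathbb Q$, and let $f_0$ take values in $[-1,1]$. By Kronecker's approximation theorem there is $\omega$ with $\sum_i(f_0(x_i)-\cos\omega x_i)^2\le1$. For the centered prior with kernel $k(x)=\cos\omega x$, the matrix $K$ has rank at most two, and $|b|^2\le f_0^\top(I+K)^{-1}f_0\le2$. Hence the posterior risk is at most $6/n$, whatever the shape of $f_0$.

\end{document}
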